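\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\VV{\mathbb{V}}
\def\WW{\mathbb{W}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\lm{\mathfrak{m}}
\def\lz{\mathfrak{z}}
\def\lh{\mathfrak{h}}
\def\lk{\mathfrak{k}}
\def\lu{\mathfrak{u}}
\def\aut{\mathfrak{aut}}
\def\J{\mathsf{J}}
\def\xx{\mathsf{x}}
\def\yy{\mathsf{y}}
\def\zz{\mathsf{z}}
\def\ee{\mathsf{e}}
\def\ff{\mathsf{f}}
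\def\ww{\mathsf{w}}
\def\bb{\mathsf{b}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Boundary components and algebraic degenerations]{Mumford-Tate groups of boundary components and of algebraic degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Pearlstein determined the Mumford-Tate group of the limit of a very general nilpotent orbit in a pure Mumford-Tate domain. We extend their theorem to mixed domains. We then show that their group is attained by degenerations of smooth projective varieties: for suitable cones of every rank in every weight, for a positive proportion of the Jordan types of each nilpotency order, and for every set of Jordan block sizes with at most one gap larger than three. For an arbitrary set of block sizes we obtain the optimal bound on the monodromy along the boundary.
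\end{abstract}
\maketitle

\section{Introduction}

When a family of smooth projective varieties degenerates, its cohomology acquires a limit mixed Hodge structure (LMHS) \cite{Sc}. The Mumford-Tate group of the limit records the Hodge tensors of its graded pieces and the relations among its extension classes. Some relations are forced. The logarithms of the local monodromies span a cone $\sigma$ of Hodge tensors, so the group lies in the centralizer $Z(\sigma)$.

Kerr and Pearlstein \cite[Thm.~5.2]{KP} showed that very little else is forced. Let $D$ be a pure Mumford-Tate domain and $B(\sigma)$ a connected component of its space of $\sigma$-nilpotent orbits. They proved that the group $M_{B(\sigma)}$ of a very general point contains the whole unipotent radical $M_\sigma$ of $Z(\sigma)$, and that $M_{B(\sigma)}/M_\sigma$ is the group of a very general associated graded. When $D$ uniformizes a Shimura variety, these are the groups of Pink's boundary data \cite{Pi}.

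Outside the Shimura case, however, a very general nilpotent orbit does not come from geometry. If Griffiths transversality is a nontrivial condition on $D$, it remains so on the boundary components, and the limits of algebraic families move in countably many horizontal families. For such limits the theorem of \cite{KP} gives an upper bound only. Explicit calculations have concentrated on points of maximal unipotent monodromy: see \cite{GGK} for the mirror quintic, \cite{DKP} for families built by middle convolution, and \cite{GM,BV,Ke} for hypergeometric variations. In those cases the limit is Hodge-Tate and $M_{B(\sigma)}$ is a vector group. More recently, \cite{AM} has expressed the limiting periods of a class of hypersurface degenerations through special values.

The purpose of this paper is to prove that the upper bound is attained by algebraic degenerations in a wide range of non-classical cases, in which $M_{B(\sigma)}$ has large semisimple part and non-abelian radical. We also remove the hypothesis that $D$ is pure.

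\section*{Summary of Results}

Nilpotent orbits in mixed Mumford-Tate domains were introduced in \cite{KNU}. Theorem \ref{thmmixed} computes their groups, and contains the theorem of Kerr and Pearlstein as the pure case.

\begin{thm*}
Let $D$ be a pure or mixed Mumford-Tate domain and $\sigma$ an admissible cone. The space of $\sigma$-nilpotent orbits has finitely many connected components. For each of them, $M_{B(\sigma)}$ is an explicit normal subgroup of $Z(\sigma)^\circ$ containing the unipotent radical, and $Z(\sigma)^\circ/M_{B(\sigma)}$ has compact real points.
\end{thm*}

Our main results concern geometric variations, that is, direct summands of the cohomology of smooth projective families. For these $D$ is the full period domain. We write $M_{\lim}$ for the Mumford-Tate group of the LMHS at a very general point of the boundary stratum of the family. The \emph{gaps} of a set $\J=\{b_1<\dots<b_e\}$ of positive integers are the numbers $k_i=b_i-b_{i-1}$, where $b_0=0$. Theorems \ref{thmone}, \ref{thmrank} and \ref{thmjordan} give the following.

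\begin{thm*}
There are geometric degenerations with $M_{\lim}=M_{B(\sigma)}$ in each of the following situations:\\
(i) $\sigma=\QQ_{\ge0}N$, and the set of sizes of the Jordan blocks of $N$ is any given set with at most one gap larger than $3$;\\
(ii) the weight is any $n\ge1$, and $\sigma$ has any number $r\ge1$ of independent generators $N_i$, all with $N_i^n\neq0$;\\
(iii) $\sigma=\QQ_{\ge0}N$, and $N$ has any given orthogonal or symplectic Jordan type with $N^\ell\ne0=N^{\ell+1}$, $\ell\ge1$, and
\[
\rk N^i\cdot\rk N^\ell\ \ge\ 90(\ell+1)\,(\rk N^{i+1})^2\qquad(0\le i<\ell).
\]
\end{thm*}

For fixed $\ell$, part (iii) covers a positive proportion of all Jordan types as the dimension grows.

Most of $M_{\lim}$ is produced by the monodromy of the LMHS along the boundary stratum. We determine exactly how much of $Z(N)$ can be obtained in this way. Put
\[
\rho(k):=\#\{j\text{ odd}\mid 3\le j<k\},\qquad \rho(\J):=\textstyle\sum_i\rho(k_i).
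\]

\begin{thm*}
Let $\J$ be any nonempty finite set of positive integers. Among all degenerations whose set of block sizes is $\J$, the least codimension in $Z(N)$ of the Zariski closure of the boundary monodromy is $\rho(\J)$. It is achieved by a geometric degeneration.
\end{thm*}

The missing directions correspond to extension classes by $\QQ(3),\QQ(5),\dots$, which cannot vary. In part (i) above they are supplied by odd zeta values.

One would most like every $M_{B(N)}$ to be attained. This is false, as Proposition \ref{propno} and Example \ref{exno} show.

\begin{prop*}
For the period domain with Hodge numbers $(1,0,1,1,0,1)$, there is a nonempty $B(N)$ such that no variation over an algebraic variety has a limit in $B(N)$ with group $M_{B(N)}$.
\end{prop*}

So the Hodge numbers cannot be prescribed freely, and our constructions do not prescribe them. We have not settled whether every Jordan type is attained for \emph{some} Hodge numbers; see Remark \ref{remopen}.

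The degenerations are built by convolution in the sense of Katz \cite{Ka1}, as are those of \cite{DR,DKP}. Each convolution adds columns to the Young diagram of $N$, reversing the reduction used by Kraft and Procesi \cite{KrP}. Our monodromy calculation descends from those for quadratic twists \cite{Ka2,Ha} and for Prym representations \cite{Lo,Ve,LLS}. The idea of generating a unitary group over an algebra with involution by Dehn twists comes from \cite{Lo,Ve}. What we need in addition is that the form may be degenerate and the algebra need not be semisimple.

\section*{Hypergeometric variations}

The \emph{drop} of a local system on a curve at a point is the rank of $T-1$, where $T$ is the local monodromy. Given $k\ge1$ and an integer $0\le\nu\le k/2$, let $\alpha_1,\dots,\alpha_k$ consist of $\nu$ copies of the pair $\frac13,\frac23$ and $k-2\nu$ copies of $\frac12$. Let $\cH_{k,\nu}$ be the local system on $\PP^1\setminus\{0,1,\infty\}$ attached to ${}_kF_{k-1}(\alpha_1,\dots,\alpha_k;1,\dots,1;v)$. In particular $\cH_{1,0}$ is the local system of $\sqrt{1-v}$. We use two known facts.

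\smallskip
\noindent\textbf{(H1)} \cite{BH,Ka1} $\cH_{k,\nu}$ is absolutely irreducible and underlies a geometric variation of rank $k$ and weight $k-1$. Its monodromy at $0$ is a single unipotent Jordan block, its drop at $1$ is one, and its monodromy at $\infty$ does not have the eigenvalue $1$.

\smallskip
\noindent\textbf{(H2)} \cite{GM,BV}, \cite[Ex.~6.7]{Ke} Its LMHS at $0$ is Hodge-Tate. It can be identified with $\QQ[t]/t^k$, where $t$ is the logarithm of monodromy, so that $F^{k-1}$ is spanned by
\[
e^{\lambda t}\prod_{l=1}^k\frac{\Gamma(\alpha_l+t/2\pi i)}{\Gamma(1+t/2\pi i)}.
\]
Here $\lambda\in\CC$ depends on the local coordinate. The sign convention for $t$ will not matter.

\section*{Concluding remarks}

As in \cite{KP}, a Hodge tensor is a rational tensor in $F^p\cap W_{2p}$ for some $p$, and the Mumford-Tate group is the group fixing all of them. Its unipotent radical is its $W_{-1}$, and the quotient is the group of the associated graded \cite{An}. We do not pass to the adjoint group.

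A VHS is polarized, preserves a lattice, and lives on a smooth connected quasi-projective variety. It is \emph{geometric} of weight $n$ if, on a dense Zariski open set, it is a direct summand of $R^n\pi_*\QQ$ for a smooth projective $\pi$. We write $\sqrt f$ for the rank-one local system of the square root of $f$.

A local system $\cL$ on a punctured line is always extended over the punctures by $j_*$. If it has no invariants or coinvariants, then
\begin{equation}\label{euler}
\dim H^1(\PP^1,\cL)=\textstyle\sum_{p\in\PP^1}\drop_p\cL-2\rk\cL .
\end{equation}
If $\cL$ is a geometric VHS of weight $n$ on a family of punctured lines, the spaces $H^1(\PP^1,\cL)$ form a geometric VHS of weight $n+1$, by \cite{Zu} and the decomposition theorem \cite{Sa}.

\section{Boundary components of mixed domains}

Let $(V,W,F_0)$ be a graded-polarized mixed Hodge structure (MHS), with Mumford-Tate group $M$ and Lie algebra $\lm$. Put
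\[
D:=M(\RR)^+\,(W_{-1}M)(\CC).F_0\ \subset\ \check D:=M(\CC).F_0 .
\]
Let $\sigma\subset\lm$ be the cone spanned by commuting rational nilpotent elements $N_1,\dots,N_r$, and put $N:=\sum N_j$. We assume that $\sigma$ is \emph{admissible}. This means that the interior elements of each face have a common weight filtration relative to $W$, which the elements of that face lower by two. We denote the filtration of $\sigma$ itself by $W(\sigma)$.

Let $\tilde B(\sigma)$ be the set of $F\in\check D$ such that $N_jF^p\subset F^{p-1}$ for all $j,p$, and $e^{\sum z_jN_j}F\in D$ when all $\Im z_j\gg0$. For such $F$, the pair $(F,W(\sigma))$ is a MHS and the $W_k$ are sub-MHS, compatibly with tensor operations \cite{Ks}. The nilpotent orbits form $B(\sigma)=e^{\langle\sigma\rangle_\CC}\backslash\tilde B(\sigma)$. Once a connected component of $\tilde B(\sigma)$ is chosen, $M_{B(\sigma)}$ denotes the group fixing the Hodge tensors common to all its points. It is the Mumford-Tate group of a very general point.

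Let $Z(\sigma)\le M$ be the centralizer of $\sigma$, with Lie algebra $\lz(\sigma)$ and unipotent radical $M_\sigma$. Write
\[
Z(\sigma)^\circ/M_\sigma=C\cdot G_1\cdots G_l,
\]
where $C$ is the central torus and the $G_i$ are almost $\QQ$-simple.

\begin{thm}\label{thmmixed}
Assume $\tilde B(\sigma)\neq\emptyset$.

\emph{(A)} The Lie algebra of $M_\sigma$ is $\lz(\sigma)\cap(W_{-1}\lm+[N,\lm])$. The space $\tilde B(\sigma)$ has finitely many connected components, each an orbit of $Z(\sigma)(\RR)^+M_\sigma(\CC)$.

\emph{(B)} Let $F\in\tilde B(\sigma)$, and let $\phi=\phi_C+\sum\phi_i$ generate the circle action defining the Hodge structure on $Gr^{W(\sigma)}V$. Let $C_\phi\le C$ be the smallest $\QQ$-subtorus whose real Lie algebra contains $\phi_C$. For the component of $F$, the group $M_{B(\sigma)}$ is the preimage in $Z(\sigma)^\circ$ of
\[
C_\phi\cdot\textstyle\prod_{\phi_i\neq0}G_i .
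\]

\emph{(C)} The real points of $Z(\sigma)^\circ/M_{B(\sigma)}$ are compact. In particular, every non-compact $G_i$ occurs for every component.
\end{thm}

\begin{proof}
Fix $F\in\tilde B(\sigma)$. Hodge-theoretic terms will refer to $(F,W(\sigma))$. On $Gr^W_k$ of any tensor space, $\ker N$ has weights $\le k$. Filtering by $W$ gives
\begin{equation}\label{kerN}
\ker N\cap W_k\subset W(\sigma)_k .
\end{equation}
A Hodge tensor of $(F_0,W)$ is fixed by $M$, so by \eqref{kerN} it is a Hodge tensor of the limit. Hence $\lm$, the annihilator of these tensors, is a sub-MHS of $\End V$, and so is $\lz:=\lz(\sigma)$. The $N_j$ are Hodge tensors too, so the Mumford-Tate group of the limit lies in $Z(\sigma)$.

By \eqref{kerN}, $\lz$ has weights $\le0$, and $\lu:=W(\sigma)_{-1}\lz$ contains $\lz\cap W_{-1}\lm$. By strictness, an element of $\lz$ lies in $\lu$ if and only if its image in $Gr_0^W\lm$ has weight $\le-1$. For an element of $\ker(\ad N)$ in $Gr_0^W\lm$, this means that it lies in the image of $\ad N$. Thus $\lu$ is the algebra in (A), and $\lz/\lu$ acts faithfully on $Gr^{W(\sigma)}Gr^WV$.

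This action preserves the polarization defined by $N$, and $\lz/\lu$ is stable under conjugation by the Weil operator. So $Z(\sigma)^\circ/\exp\lu$ is reductive, and this conjugation is a Cartan involution. Hence $M_\sigma=\exp\lu$. Also $\phi\in(\lz/\lu)_\RR$ by the first paragraph. The Cartan involution is therefore trivial on $C$ and on each $G_i$ with $\phi_i=0$, so these groups are compact. Thus (C) will follow from (B).

Next we check that $\mathcal Z:=Z(\sigma)(\RR)^+M_\sigma(\CC)$ preserves $\tilde B(\sigma)$. This is clear for the first factor. If $u\in M_\sigma(\CC)$, then $uF$ satisfies the transversality condition and has the same associated graded as $F$. A MHS polarized by all interior elements of a cone generates a nilpotent orbit \cite[(4.66)]{CKS}. So $e^{\sum z_jN_j}uF$ is a graded-polarized MHS for $\Im z_j\gg0$.

The graded-polarized points of $\check D$ form a union of open orbits, and $D$ is one of its connected components. To see that we remain in $D$, join $1$ to $u$ by a path $u_\lambda$. On each $Gr^W_kV$ write $F=e^{i\delta}\hat F$, where $\hat F$ is split over $\RR$ with grading $Y$ centered at zero. As $y\to\infty$,
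\[
y^{Y/2}e^{iyN}u_\lambda F\longrightarrow e^{iN}\hat F
\]
uniformly in $\lambda$, and the limit is polarized \cite[(3.12)]{CKS}. So the whole path $e^{iyN}u_\lambda F$ is graded-polarized for large $y$, as required.

The transversality condition defines a closed subscheme of $\check D$. Its tangent space at $F$ is
\[
\{\xi\in\lm_\CC\mid[\xi,N_j]\in F^{-1}\lm\ \text{ for all }j\}/F^0\lm .
\]
By strictness of $(\ad N_j)_j:\lm\to\lm(-1)^{\oplus r}$, this equals $\lz_\CC/F^0\lz$. Since $\lz_\CC=\lz_\RR+\lu_\CC+F^0\lz$, the orbit $\mathcal Z.F$ is open in that subscheme. All orbits in $\tilde B(\sigma)$ are thus open and connected, so they are its components. They are finite in number because $\tilde B(\sigma)$ is semi-algebraic.

For (B) we use the argument recorded at the end of \cite[\S4]{KP}. Let $\mathfrak t$ be a Hodge tensor of type $(p,p)$ on all of $\mathcal Z.F$, and let $\theta\in\lu$ be rational. Then $e^{\lambda\theta}\mathfrak t\in F^p$ for all real $\lambda$. So $\theta\mathfrak t$ is a rational element of $F^p\cap W(\sigma)_{2p-1}$, and is zero. Hence $M_\sigma\le M_{B(\sigma)}$.

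The quotient $M_{B(\sigma)}/M_\sigma$ is the smallest $\QQ$-subgroup whose real Lie algebra contains all $Z(\sigma)(\RR)^+$-conjugates of $\phi$. It is normalized by the rational points of $Z(\sigma)(\RR)^+$, which are Zariski dense in $Z(\sigma)^\circ$. So it is the smallest normal $\QQ$-subgroup whose real Lie algebra contains $\phi$, which is the group in (B).
\end{proof}

\section{Rank-one degenerations}

From now on $D$ is the period domain of a polarized space $(V,Q)$, and centralizers are taken in $Aut(V,Q)$.

Let $s_1,\dots,s_r$ be functions on a smooth quasi-projective variety which cut out transversally a smooth connected subvariety $\cS$. A \emph{degeneration} along $\cS$ is a VHS $\VV$ on the complement of $\{s_1\cdots s_r=0\}$, with unipotent local monodromies $e^{N_i}$. The $N_i$ span a cone $\sigma$. The LMHS form a variation of MHS $\psi\VV$ on the punctured normal bundle $\cS\times(\CC^*)^r$ \cite{Sc,Ks}. We write
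\begin{itemize}
\item $M_{\lim}$ for the Mumford-Tate group of a very general fiber of $\psi\VV$;
\item $\lh=\lh(\VV)$ for the Lie algebra of the Zariski closure of the monodromy of $\psi\VV$.
\end{itemize}
The generic Hodge tensors in a given tensor space form a local system with a lattice and a definite form, so monodromy acts on them through a finite group \cite{An}. Therefore
\begin{equation}\label{chain}
\lh\ \subseteq\ \lm_{\lim}\ \subseteq\ \lm_{B(\sigma)}\ \subseteq\ \lz(\sigma),
\end{equation}
where $B(\sigma)$ is the component containing the limits. We write $\codim\lh$ for the codimension in $\lz(\sigma)$. It is unchanged if we shrink $\cS$ to a Zariski open set or twist by a character of order two. When $r=1$, a transversal curve with very general tangent vector gives a one-parameter degeneration whose LMHS has group $M_{\lim}$.

Let $r=1$, and let $\J=\{b_1<\dots<b_e\}$ be the set of block sizes of $N$. Put $R_k:=\QQ[t]/t^k$. With $t$ acting as $N$, the \emph{gap module}
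\[
K_i:=\ker N^{b_i}/\ker N^{b_{i-1}}
\]
is free over $R_{k_i}$. Define characters $\tau_{i,j}$ of $\lz(N)$ by
\[
\tr_{R_{k_i}}(\theta\,|\,K_i)=\textstyle\sum_{j<k_i}\tau_{i,j}(\theta)\,t^j .
\]
Each $\tau_{i,j}$ is a morphism of MHS from $\lz(N)$ to $\QQ(j)$. Let $\tau$ be the collection of those with $j$ odd and $3\le j<k_i$. It has $\rho(\J)$ components. The next statement is an instance of the rigidity of higher extension data, cf.~\cite{GGR}.

\begin{prop}\label{proplower}
The map $\tau$ is surjective, already on the Lie algebra $\lm_N$ of the unipotent radical, and it vanishes on $\lh$. Hence $\codim\lh\ge\rho(\J)$ for every degeneration.
\end{prop}

\begin{proof}
Decompose $V$ orthogonally into $N$-stable parts, each having blocks of a single size $b_l$, and let $\pi_l$ be the projectors. For odd $j$ we have $N^j\pi_l\in\lm_N$. Its trace on $K_i$ is zero for $l<i$ and a positive multiple of $t^j$ for $l\ge i$. This triangular shape gives the surjectivity.

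The determinant of $K_i$ over $R=R_{k_i}$ is a variation of MHS which is free of rank one over $R$. Its graded pieces are the lines $t^jR/t^{j+1}R$, of types $(p-j,p-j)$ for some $p$. On the universal cover of $\cS\times\CC^*$, the line $F^p$ is spanned by $\exp(\sum_{j\ge1}u_jt^j)$ for holomorphic functions $u_j$, and $F^{p-1}=F^p+tF^p$. Transversality says that $u_j$ is constant for $j\ge2$. So monodromy acts on the determinant through $\CC^*e^{\CC t}$, and $\tau_{i,j}(\lh)=0$ for $j\ge2$.
\end{proof}

The main result in rank one says that nothing else restricts $\lh$.

\begin{thm}\label{thmone}
Let $\J$ be any nonempty finite set of positive integers.

\emph{(A)} There is a geometric degeneration of weight $\max\J-1$ whose set of block sizes is $\J$, and for which $\lh=\ker\tau$. In particular $M_{\lim}$ is normal in $Z(N)^\circ$, and the quotient is a vector group of dimension at most $\rho(\J)$.

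\emph{(B)} If at most one gap of $\J$ exceeds $3$, it can be chosen so that
\[
M_{\lim}=M_{B(N)}=Z(N)^\circ .
\]
\end{thm}

\section{Some lemmas}

In monodromy calculations we use complex coefficients. Let $\cL$ be a local system on a punctured line, with a flat nondegenerate symmetric or alternating form $q$. The space $H:=H^1(\PP^1,\cL)$ has a nondegenerate form $Q$ of the opposite symmetry. We represent its elements by compact $1$-cycles with coefficients in $\cL$ that avoid the punctures, so that $Q$ is the intersection form.

Let $\Delta$ be a finite, possibly empty, union of disjoint closed discs with no punctures on their boundaries, and put $Y:=\PP^1\setminus\Delta$. Denote by $E$ and $\Lambda$ the images in $H$ of $H^1_c(Y,\cL)$ and $H^1_c(\Delta^\circ,\cL)$.

\begin{lem}\label{lemperp}
We have $\Lambda=E^\perp$. If $Y$ and each disc contain a puncture at which $\cL$ has no invariants, then $H^1_c(Y,\cL)$ and $H^1_c(\Delta^\circ,\cL)$ inject into $H$.
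\end{lem}

\begin{proof}
Use the exact sequence
\[
H^0(\bar Y,\cL)\to H^1_c(\Delta^\circ,\cL)\to H\to H^1(\bar Y,\cL)=H^1_c(Y,\cL)^\vee
\]
and the same sequence with $Y$ and $\Delta^\circ$ exchanged.
\end{proof}

We first describe the cycles in a disc. Let $\cH=\cH_{k,\nu}$, and let $\Delta$ be a disc centered at $x=0$ with a point $s\ne0$ in its interior. For a unipotent local system $\cU$ on $\Delta\setminus\{0\}$, put
\[
\Phi(\cU):=H^1_c\bigl(\Delta^\circ,\ \cU(x)\otimes\cH(s/x)\bigr).
\]

\begin{lem}\label{lemdisc}
On local systems of bounded unipotency index, $\Phi$ is isomorphic to the stalk functor. As $s$ turns around $0$, the monodromy on $\Phi(\cU)$ is the one induced by the monodromy of $\cU$.
\end{lem}

\begin{proof}
By (H1) the coefficients have no invariants or coinvariants at $x=0$. So $H^0_c=H^2_c=0$, and $\Phi$ is exact. For $\cU=\CC$ the Euler characteristic is $k-k-1$, so $\dim\Phi(\CC)=1$. An exact linear functor on finite $\CC[t]/t^n$-modules is the tensor product with a flat module, which here must be free of rank one. The second claim follows by rotating $x$ together with $s$, which leaves $\cH(s/x)$ unchanged.
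\end{proof}

Now we turn to the cycles in $Y$. Suppose that $Y$ contains five punctures $a_1,\dots,a_5$ with monodromy $-1$. Call the discs of $\Delta$ and the remaining punctures in $Y$ \emph{holes}, and suppose there is at least one. Choose arcs $\beta_0,\dots,\beta_l$ from $a_1$ to $a_2$, disjoint except at their ends, so that each complementary region contains exactly one hole. Add a tail of three arcs $a_2a_3$, $a_3a_4$, $a_4a_5$. The complement of the holes retracts onto this graph.

Let $L$ be the stalk of $\cL$ at a point near $a_2$, and let $A\subseteq\End L$ be the algebra spanned by the monodromy of $\cL|_Y$. It is stable under the $q$-adjoint $a\mapsto a^\dagger$. Write $A^+$ for its self-adjoint part.

A thin loop around an edge has trivial monodromy. Transporting $L$ outward from $a_2$ and placing it on this loop gives a map $L\to E$. Call these maps $\bb_0,\dots,\bb_l$ for the $\beta_j$, and $\ww_0,\ff,\ee$ for the three edges of the tail, in order. Their images span $E$. Indeed, since the monodromy at the $a_i$ is $-1$, homology may be computed relative to small punctured discs about the $a_i$. It is then spanned by the edges, and the loop around an edge is twice that edge.

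For $\xx,\yy\in\Hom(L,H)$, define $\xx^*:H\to L$ by $q(\xx^*\xi,v)=Q(\xi,\xx v)$, and put
\[
\langle\xx,\yy\rangle:=\xx^*\yy\in\End L,\qquad \xx\cdot\yy:=\xx\yy^*+\yy\xx^*\in\End H .
\]
The $Q$-adjoint of $\xx\yy^*$ is $-\yy\xx^*$, so $\xx\cdot\yy\in\aut(H,Q)$. For $a\in\End L$ and $\theta\in\aut(H,Q)$ we have
\begin{equation}\label{rules}
\langle\yy,\xx\rangle=-\langle\xx,\yy\rangle^\dagger,\quad
\xx a\cdot\yy=\xx\cdot\yy a^\dagger,\quad
[\theta,\xx\cdot\yy]=\theta\xx\cdot\yy+\xx\cdot\theta\yy .
\end{equation}

If $\xx$ is an edge, turning its two ends once around each other is the Dehn twist along the loop. By the Picard-Lefschetz formula it acts on $H$ as $1\pm\xx\xx^*$. We have $\langle\xx,\xx\rangle=0$, so this twist is unipotent, with logarithm $\pm\frac12\,\xx\cdot\xx$.

The loops of two distinct edges cross twice near each common end, and nowhere else. The two crossings have opposite signs and their parallel transports differ by $-1$, so their contributions add. Consequently $\langle\ww_0,\bb_j\rangle$, $\langle\ff,\ww_0\rangle$ and $\langle\ee,\ff\rangle$ are nonzero scalars, disjoint edges are orthogonal, and
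\begin{equation}\label{loops}
\langle\bb_0,\bb_j\rangle=\pm2\pm2g_j\qquad(j\ge1),
\end{equation}
where $g_j$ is the monodromy along the circuit formed by $\beta_j$ and $\beta_0$. The $g_j$ and $-1$ generate the monodromy group of $\cL|_Y$, so the $g_j$ generate $A$ as an algebra with unit.

Let $\cX\subseteq\Hom(L,E)$ be the right $A$-module generated by the edges, and $\cX\cdot\cX$ the span of the products of its elements. By \eqref{rules} this is a Lie algebra. Let $\lh_0\subseteq\cX\cdot\cX$ be the subalgebra generated by the logarithms of the Dehn twists of the edges.

\begin{lem}\label{lemlie}
The codimension of $\lh_0$ in $\cX\cdot\cX$ is at most
\[
\dim A/(A^++[A,A]).
\]
\end{lem}

\begin{proof}
Scale $\ff$ so that $\langle\ee,\ff\rangle=1$. Bracketing $\ww_0\cdot\ww_0$ with $\ff\cdot\ff$ and then with $\ee\cdot\ee$ shows that $\ee\cdot\ww_0\in\lh_0$. Put $\ww:=\ww_0+\ee\langle\ff,\ww_0\rangle$. Then $\ww\cdot\ww$ and $\ee\cdot\ww$ lie in $\lh_0$. The module $\cX':=\ww A+\sum_j\bb_jA$ is orthogonal to $\ee$ and $\ff$, and $\cX=\cX'+\ee A+\ff A$.

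Consider $\mathcal Y:=\{\yy\in\cX'\mid\ee\cdot\yy\in\lh_0\}$. If $\xx$ is $\ww$ or one of the $\bb_j$, then
\[
[\xx\cdot\xx,\ \ee\cdot\yy]=2\,\ee\cdot\xx\langle\xx,\yy\rangle ,
\]
so $\mathcal Y$ is stable under $\yy\mapsto\xx\langle\xx,\yy\rangle$. Apply this with $\xx=\bb_j,\bb_0,\ww$ in turn. By \eqref{loops}, if $\ww a\in\mathcal Y$ then $\ww g_ja\in\mathcal Y$. Since $\ww\in\mathcal Y$, we get $\ww A\subseteq\mathcal Y$ and then $\mathcal Y=\cX'$. Thus $\ee\cdot\cX'\subseteq\lh_0$, and bracketing with $\ff\cdot\ff$ gives $\ff\cdot\cX'\subseteq\lh_0$.

For $\yy,\zz\in\cX'$ we have
\begin{align}
[\ee\cdot\yy,\ \ee\cdot\zz]&=\ee\cdot\ee\langle\yy,\zz\rangle,\label{br1}\\
[\ee\cdot\yy,\ \ff\cdot\zz]&=\yy\cdot\zz+\ff\cdot\ee\langle\yy,\zz\rangle,\label{br2}
\end{align}
and $\langle\yy,\zz\rangle$ takes every value in $A$. By \eqref{br1}, $\ee\cdot\ee A\subseteq\lh_0$, and likewise $\ff\cdot\ff A\subseteq\lh_0$. By \eqref{br2} it follows that
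\[
\cX\cdot\cX=\lh_0+\ff\cdot\ee A .
\]

It remains to show that $I:=\{a\mid\ff\cdot\ee a\in\lh_0\}$ contains $A^+$ and $[A,A]$. The first inclusion follows from
\[
[\ff\cdot\ff,\ \ee\cdot\ee a]=-2\,\ff\cdot\ee(a+a^\dagger).
\]
For the second, write \eqref{br2} for the pairs $(\yy a^\dagger,\zz)$ and $(\yy,\zz a)$, and subtract. The first terms cancel by \eqref{rules}, leaving $a\langle\yy,\zz\rangle-\langle\yy,\zz\rangle a\in I$.
\end{proof}

\begin{lem}\label{lemkernel}
Let $R=\CC[t]/t^k$ act on $\cL|_Y$ with $t^\dagger=-t$. Suppose that $L$ and $E$ are free $R$-modules, that $A=\End_RL$, and that $N\in\aut(H,Q)$ acts on $E$ as $t$. Then
\[
\cX\cdot\cX=\{\theta\in\aut(H,Q)\mid\theta\Lambda=0,\ [\theta,N]=0\},
\]
and $\lh_0$ has codimension at most $\lfloor k/2\rfloor$ in it. In particular, if $\cL|_Y$ is irreducible, then $\lh_0=\{\theta\in\aut(H,Q)\mid\theta\Lambda=0\}$.
\end{lem}

\begin{proof}
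The edges map a sum of copies of $L$ onto $E$, and $L$ is free, so $\cX=\Hom_R(L,E)$. Hence $\yy\mapsto\yy^*$ identifies $\cX$ with the maps $H\to L$ that kill $\Lambda=E^\perp$ and intertwine $N$ with $t$. This gives the inclusion $\subseteq$.

Conversely, any $\theta$ on the right has image in $\Lambda^\perp=E$. Since $E$ is free, we can write $\mathrm{id}_E=\sum\xx_i\pi_i$ with $\xx_i\in\cX$ and $\pi_i\in\Hom_R(E,L)$. Then $\pi_i\theta=\yy_i^*$ for some $\yy_i\in\cX$. So $\theta=\sum\xx_i\yy_i^*$, and taking adjoints gives $2\theta=\sum\xx_i\cdot\yy_i$.

The trace identifies $A/(A^++[A,A])$ with the odd part of $R$, of dimension $\lfloor k/2\rfloor$. Lemma \ref{lemlie} now gives the bound. The last claim is the case $k=1$, $N=0$, by Burnside's theorem.
\end{proof}

\section{Proof of Theorem \ref{thmone}}

We shall build the degeneration one gap at a time. Let $\Sigma\subset\cS\times\PP^1$ be finite \'etale over $\cS$ and contain $\cS\times\{0,\infty\}$. Call a geometric VHS $\VV$ on the complement of $\Sigma$ \emph{adapted} if it is absolutely irreducible on each line and has unipotent monodromy at $0$. We view it as a degeneration along $\cS\times\{0\}$, with logarithm $N_\VV$.

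Let $\VV$ be adapted of rank $d$, and fix $m\ge5$ and $\cH=\cH_{k,\nu}$. Let $\cS'\to\cS$ parametrize $m$ distinct points $a_1,\dots,a_m$ outside $\Sigma$, and put
\[
f(x):=\textstyle\prod_i(x-a_i),\qquad\cF:=\VV\otimes\sqrt f,\qquad c:=\sum_{p\in\CC^*}\drop_p\cF .
\]
We make the following assumption.
\begin{equation}\label{infty}
\begin{gathered}
\text{The monodromy of $\cF$ at $\infty$ has no invariants,}\\
\text{and it equals $-1$ if $k>1$.}
\end{gathered}
\end{equation}
This can always be arranged: after shrinking $\cS$, move a nonsingular point of $\VV$ to $\infty$ by a M\"obius transformation fixing $0$, and take $m$ odd. Define a VHS $\WW$ on an open subset of $\cS'\times\PP^1_s$ by
\[
\WW_s:=H^1(\PP^1,\cL),\qquad\cL:=\cF(x)\otimes\cH(s/x).
\]
It is geometric, and its weight exceeds that of $\VV$ by $k$.

\begin{prop}\label{propstep}
\emph{(i)} $\WW$ is adapted of rank $d+kc$. Its drop at each $p\in\CC^*$ equals that of $\cF$, it has no invariants at $\infty$, and the sum of all its drops is $2\rk\WW$.

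\emph{(ii)} The Jordan blocks of $N:=N_\WW$ are those of $N_\VV$, each lengthened by $k$, together with at least $4d$ blocks of size $k$. The local subsystem $\mathrm{im}\,N^k$ of $\psi\WW$ is isomorphic to $\psi\cF$.

\emph{(iii)} $\codim\lh(\WW)\le\codim\lh(\VV)+\rho(k)$.
\end{prop}

\begin{proof}
The drops of $\cL$ are $kd$ at $0$ and at $\infty$, $d$ at $s$, and $k\drop_p\cF$ at the other points. So \eqref{euler} gives the rank.

\emph{The two parts.} Take $s$ small, and let $\Delta$ be a disc about $0$ whose only punctures are $0$ and $s$. By Lemmas \ref{lemperp} and \ref{lemdisc}, $\Lambda$ is a local subsystem of $\psi\WW$ isomorphic to $\psi\cF$. Hence $\dim E=kc$.

On $Y$ we have $|s/x|<1$. So the logarithm $t$ of the monodromy of $\cH$ at $0$ makes $\cL|_Y$ a sheaf of modules over $R=\CC[t]/t^k$, with free stalks. Its compactly supported cohomology is computed by a finite complex of free modules and is concentrated in degree one. So $E$ has finite projective dimension, and is therefore free, of rank $c$. The loop of $s$ about $0$ acts on $E$ as $e^t$, and it is unipotent on $H/E=\Lambda^\vee$. Thus it is unipotent on $H$, and $N|_E=t$.

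The algebra $A$ of $\cL|_Y$ lies in $\End_RL$. It contains $R$, because for $k>1$ the monodromy at $\infty$ is $-e^{\pm t}$. It surjects onto $\End(L/tL)$, because $\cF$ is irreducible. By Nakayama's lemma $A=\End_RL$.

\emph{Irreducibility.} In particular $A$ contains all endomorphisms of the first tensor factor of $L$. As $\cH$ is irreducible, $\cL$ is irreducible on the whole punctured line. Lemma \ref{lemkernel} with no discs removed shows that the monodromy algebra of $\WW$ is $\aut(H,Q)$. This is simple, since $\dim H\ge6$.

The monodromy along an $s$-line is a normal subgroup, and it contains a nontrivial unipotent element. For $k>1$ this is $e^N$, and for $k=1$ it is the Dehn twist obtained by turning $s$ around $a_1$. So its Lie algebra is also $\aut(H,Q)$, and $\WW$ is adapted.

\emph{Drops and blocks.} Let $p\in\CC^*$ and $\mu=\drop_p\cF$. Let $s$ turn around $p$ inside a small disc $\Delta_p$. This fixes all cycles outside $\Delta_p$, so $\drop_p\WW\le\dim H^1_c(\Delta_p^\circ,\cL)$ by Lemma \ref{lemperp}. The Euler characteristic on this disc is $kd-k\mu-d$. The two local monodromies act on different tensor factors, so the coinvariants $H^2_c$ have dimension $(d-\mu)(k-1)$. Therefore $\dim H^1_c=\mu$.

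Now apply \eqref{euler} to $\WW$. Since $\drop_\infty\WW\le\rk\WW$, it gives
\[
2\rk\WW\ \le\ \textstyle\sum_p\drop_p\WW\ \le\ (\rk\WW-\dim\ker N)+c+\rk\WW .
\]
But $\dim(\ker N\cap E)=c$. So equality holds throughout, which proves (i).

It follows that $\dim\ker N^k\le kc$. Hence
\begin{equation}\label{EL}
\ker N^k=E,\qquad\mathrm{im}\,N^k=E^\perp=\Lambda .
\end{equation}
There are $c\ge5d$ blocks, all of size at least $k$, and $N|_\Lambda$ is conjugate to $N_\VV$. This proves (ii).

\emph{Boundary monodromy.} Let $\lk$ be the kernel of the restriction of $\lz(N)$ to $\Lambda$. The image of this restriction commutes with $N|_\Lambda$ and preserves the nondegenerate form
\[
(N^k\xi,N^k\eta)\mapsto Q(\xi,N^k\eta),
\]
which has the same symmetry as the polarization of $\VV$. The dimension of a centralizer depends only on the symmetry and the Jordan type. Hence $\dim\lz(N)/\lk\le\dim\lz(N_\VV)$. The image of $\lh(\WW)$ under restriction is isomorphic to $\lh(\VV)$, by (ii) and the surjectivity of $\pi_1(\cS')\to\pi_1(\cS)$. So it suffices to show that $\lh(\WW)\cap\lk$ has codimension at most $\rho(k)$ in $\lk$.

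The Dehn twists of \S4 come from loops in $\cS'$, so $\lh_0\subseteq\lh(\WW)$. By Lemma \ref{lemkernel}, $\lh_0$ has codimension at most $\lfloor k/2\rfloor$ in $\lk$. This settles $k=1$.

For $k>1$ we have $\rho(k)=\lfloor k/2\rfloor-1$, so we need one more element. The character $\tr_R(\,\cdot\,|E)$ of $\lk$ vanishes on $\lh_0$, since $\tr_R\xx\xx^*=\tr_R\langle\xx,\xx\rangle=0$ for every edge. Let $g$ be the monodromy as $a_1$ turns around $\infty$ in a small disc, and let $\Lambda_\infty\subset E$ be the space of cycles in this disc. In the coordinate $w=1/x$, and up to a sign character of $a_1$,
\[
\cL=\cU(w)\otimes\cH_{1,0}(a_1^{-1}/w),
\]
where $\cU$ is independent of $a_1$ and has monodromy $e^t$ at $w=0$.

By Lemma \ref{lemdisc}, $\Lambda_\infty$ is free of rank $d$ over $R$, and so is a direct summand of $E$. After correcting the sign, $g$ acts on $\Lambda_\infty$ as $e^t$. It acts trivially on $\Lambda_\infty^\perp\supseteq\Lambda$, and hence on $H/\Lambda_\infty$. So $\log g$ lies in $\lh(\WW)\cap\lk$ and has trace $d\cdot t\neq0$. This proves (iii).
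\end{proof}

\begin{proof}[Proof of Theorem \ref{thmone}(A)]
Start with a hypergeometric variation of rank $k_e$, with $\cS$ a point. Its centralizer is spanned by the odd powers of $N$, and $\lh=\langle N\rangle$. So $\codim\lh=\rho(k_e)$. Now apply Proposition \ref{propstep} with $k=k_{e-1},\dots,k_1$ in turn. The result has weight $b_e-1$, block sizes $\J$, and $\codim\lh\le\rho(\J)$. By Proposition \ref{proplower}, $\lh=\ker\tau$. The remaining claim follows from \eqref{chain} and the surjectivity of $\tau$ on $\lm_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmone}(B)]
If no gap exceeds $3$, then $\rho(\J)=0$ and we are done. Otherwise let $k_i$ be the one large gap. In the construction above, use $\cH_{k_i,\nu}$ for this gap and $\nu=0$ for the others. The parameter spaces do not depend on $\nu$. Fix a point of the last one, and a normal vector, which are very general for every $\nu$.

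Recall Deligne's operator $\delta$, for which $e^{-i\delta}F$ is split over $\RR$ \cite[(2.20)]{CKS}. It is real, commutes with morphisms of type $(p,p)$, and acts as a derivation on tensor products. So it kills Hodge tensors, and lies in $\lm_{\lim,\RR}$.

Let $K$ be a MHS which is free over $R_k$, with $t$ of type $(-1,-1)$. Write $\delta_j(K)$ for the coefficient of $t^j$ in $\tr_{R_k}\delta$. Then, with ranks taken over $R_k$,
\begin{equation}\label{additive}
\delta_j(K\otimes_{R_k}K')=\rk K'\cdot\delta_j(K)+\rk K\cdot\delta_j(K').
\end{equation}
On $\psi\cH_{k,\nu}$, the operator $\delta$ is the imaginary part of the logarithm of the series in (H2). For $j\ge2$, the coefficient of $\epsilon^j$ in $\log\Gamma(\alpha+\epsilon)$ is $(-1)^j\zeta(j,\alpha)/j$. So for odd $j$ with $3\le j<k$,
\begin{equation}\label{zeta}
\delta_j(\psi\cH_{k,\nu})=\pm\frac{\zeta(j)}{j(2\pi)^j}\Bigl((k-2\nu)(2^j-2)+\nu(3^j-3)\Bigr),
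\end{equation}
with a sign depending only on $j$. This is strictly monotone in $\nu$.

Next we identify the two parts in \eqref{EL} as MHS. We use that nearby cycles of mixed Hodge modules commute with proper direct images and external products \cite[\S2]{Sa}. Let $\mathcal Log_n$ be the variation of MHS $x^{-t/2\pi i}$ on $\CC^*$, free of rank one over $R_n$.

Blow up the point $x=s=0$. In the chart with coordinates $x$ and $v=s/x$, we have $s=xv$ and $\cL=\cF(x)\boxtimes\cH(v)$. The fiber $s=0$ has two open subsets $\{v=0,\ x\in\CC^*\}$ and $\{x=0,\ v\in\CC^*\}$. The nearby cycles of $\cL$ restrict on them to
\[
\cF\otimes(\psi\cH\otimes_{R_k}\mathcal Log_k)\quad\text{and}\quad(\psi\cF\otimes_{R_n}\mathcal Log_n)\otimes\cH\qquad(n\gg0).
\]
The compactly supported cohomology of these open sets maps to $\psi\WW$ by morphisms of MHS. Topologically, these maps are the inclusions of $E$ and $\Lambda$. Thus, as MHS,
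\begin{align}
E&\cong\psi\cH\otimes_{R_k}H^1_c(\CC^*,\cF\otimes\mathcal Log_k),\label{EMHS}\\
\Lambda&\cong\psi\cF\otimes_{R_n}H^1_c(\CC^*,\cH\otimes\mathcal Log_n).\label{LMHS}
\end{align}
The second factor in \eqref{EMHS} is free of rank $c$ and independent of $\cH$. The second factor in \eqref{LMHS} is free of rank one and independent of $\cF$.

When the gap $k_i$ is created, its gap module is \eqref{EMHS}, or $\psi\cH_{k_i,\nu}$ itself if $i=e$. At each later step, $N^k$ identifies the gap module with the corresponding one of $\Lambda$, up to Tate twist. So by \eqref{LMHS} it is tensored with a rank-one module independent of $\nu$. Changes of coordinate affect only $\delta_1$. By \eqref{additive}, in the final degeneration
\[
\tau_{i,j}(\delta)=c'\,\delta_j(\psi\cH_{k_i,\nu})+\gamma_j ,
\]
where $c'>0$ and $\gamma_j$ do not depend on $\nu$.

By \eqref{zeta}, each of these $\rho(k_i)$ numbers vanishes for at most one $\nu$. There are $\lfloor k_i/2\rfloor+1>\rho(k_i)$ values of $\nu$, so we can make all of them nonzero.

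Finally, $\lm_{\lim}$ is a sub-MHS of $\lz(N)$ containing $\ker\tau$. The target $\bigoplus_j\QQ(j)$ of $\tau$ has summands of distinct weights, so $\tau(\lm_{\lim})$ is a sum of some of them. Since no component of $\tau(\delta)$ vanishes, it is the sum of all. Hence $\lm_{\lim}=\lz(N)$, and \eqref{chain} finishes the proof.
\end{proof}

\begin{rem}\label{remopen}
If two gaps exceed $3$, the target of $\tau$ contains $\QQ(3)^{\oplus2}$. One then needs two extension classes which are independent over $\QQ$. Varying $\nu$ changes the numbers $\tau_{i,3}(\delta)$ only by rational multiples of $\zeta(3)/(2\pi)^3$, so the argument does not extend. We do not know whether (B) holds for such $\J$.
\end{rem}

\section{Arbitrary rank}

To obtain cones of higher rank, we carry out the construction with $k=1$ at several points at once.

\begin{thm}\label{thmrank}
For all $n,r\ge1$ there is a geometric degeneration of weight $n$ whose logarithms $N_1,\dots,N_r$ are linearly independent, satisfy $N_i^n\neq0$, and have $\lh=\lz(\sigma)$. In particular $M_{\lim}=M_{B(\sigma)}=Z(\sigma)^\circ$.
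\end{thm}

\begin{proof}
We first construct, for each $j\ge0$, a geometric VHS $\VV$ of weight $j$ on a family of punctured lines, with $r$ marked constant points $p_1,\dots,p_r$. It will have these properties:
\begin{itemize}
\item $\VV$ is absolutely irreducible on each line;
\item its monodromy at $p_i$ is unipotent, with logarithm $N_i'$ satisfying $(N_i')^j\ne0$;
\item the monodromy algebra of $\bigoplus_i\psi_{p_i}\VV$ over $\cS\times(\CC^*)^r$ is $\bigoplus_i\lz(N_i')$.
\end{itemize}
For $j=0$ take the trivial variation of rank one. Given $\VV$, choose the coordinate so that $\VV$ is nonsingular at $\infty$ and the $p_i$ are finite, and put $g(x)=\prod(x-p_i)$. Let $f$ have $m\in\{5,6\}$ moving roots, with $m+r$ even. Set
\[
\WW_s:=H^1(\PP^1,\cL_s),\qquad\cL_s:=\VV\otimes\sqrt{f(x)g(x)(x-s)} .
\]
In the coordinate centered at $p_i$, this is the variation of Proposition \ref{propstep} for $k=1$ and $\cF_i=\VV\otimes\sqrt{fg/(x-p_i)}$. So $\WW$ has the first two properties, with $j+1$ in place of $j$.

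For the third, choose $s_i$ near $p_i$ and a small disc $\Delta_i$ containing both. Apply \S4 to $\cL=\bigoplus_i\cL_{s_i}$ and $\Delta=\bigcup\Delta_i$. On $Y$ the summands are the $\cF_i$, which are irreducible. They are pairwise non-isomorphic, since only $\cF_i$ is unipotent around $\Delta_i$. So $A$ is a product of $r$ matrix algebras, each stable under $\dagger$, and $A=A^++[A,A]$.

Let $\Lambda_i\subset\WW_{s_i}$ be the space of cycles in $\Delta_i$. By Lemma \ref{lemlie}, and Lemma \ref{lemkernel} applied to each summand, the joint monodromy algebra contains
\[
\textstyle\bigoplus_i\{\theta\in\aut(\WW_{s_i})\mid\theta\Lambda_i=0\}.
\]
Each $\Lambda_i$ is $\psi_{p_i}\VV$ up to a sign character. So the restriction of the joint monodromy algebra to $\bigoplus\Lambda_i$ is isomorphic to $\bigoplus\lz(N_i')$. The dimension count in the proof of Proposition \ref{propstep}(iii) now gives the third property.

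To finish, take such a $\VV$ of weight $n-1$, with coordinate as above. Let $f$ have five moving roots, and consider
\[
H:=H^1\Bigl(\PP^1,\ \VV\otimes\sqrt{f(x)\,g(x)\textstyle\prod_i(x-s_i)}\Bigr)
\]
as a degeneration along $\{s_1=p_1,\dots,s_r=p_r\}$. Now all the discs belong to a single local system. By Lemma \ref{lemperp}, the spaces $\Lambda_i\subset H$ of cycles in the $\Delta_i$ form a direct sum $\Lambda$. By Proposition \ref{propstep}, applied with the other $s_l$ fixed, $\Lambda_i=\mathrm{im}\,N_i$. By Lemma \ref{lemdisc} it is $\psi_{p_i}\VV$ up to a sign character. So the $N_i$ are independent and $N_i^n\neq0$.

The coefficient system is irreducible on $Y$, so by Lemma \ref{lemkernel}, $\lh$ contains every $\theta\in\aut(H,Q)$ that kills $\Lambda$. The restriction of $\lz(\sigma)$ to $\Lambda$ preserves each $\Lambda_i$ together with its form, and commutes with $N_i$ on it. So it has dimension at most $\sum\dim\lz(N_i')$. This is the dimension of the restriction of $\lh$. Hence $\lh=\lz(\sigma)$.
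\end{proof}

\section{Prescribed Jordan types}

So far we have prescribed only the sizes of the blocks. To control their multiplicities, we also twist at points where the monodromy is already nontrivial.

\begin{thm}\label{thmjordan}
Let $\ell\ge1$. Consider an orthogonal or symplectic Jordan type with $N^\ell\neq0=N^{\ell+1}$, whose ranks $d_i:=\rk N^i$ satisfy
\begin{equation}\label{range}
d_id_\ell\ \ge\ 90(\ell+1)\,d_{i+1}^2\qquad(0\le i<\ell).
\end{equation}
Then there is a geometric degeneration of this symmetry and Jordan type with $\lh=\lm_{\lim}=\lm_{B(N)}$.
\end{thm}

The Jordan types with a given $\ell$ are the lattice points, subject to parity conditions, in the cone of convex decreasing sequences $(d_0,\dots,d_\ell,0)$. The inequalities \eqref{range} are homogeneous and cut out a subcone with nonempty interior. So they hold for a positive proportion of the types as $d_0\to\infty$.

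\begin{proof}
We construct adapted variations $\VV_\ell,\dots,\VV_0$, where $\VV_i$ has the rank $d_i$ and the symmetry of $\mathrm{im}\,N^i$. Note that $d_i$ is even when this symmetry is symplectic. Put $d_{\ell+1}=0$.

Call a point of $\CC^*$ \emph{special} for $\VV_i$ if its monodromy $T$ satisfies $T^2=1$ in the orthogonal case, or $(T-1)^2=0$ in the symplectic case. Put $\kappa_i=2$ in the first case and $\kappa_i=1$ in the second. Twisting by $-1$ at a special point of drop $\mu'$ raises the drop by $d_i-\kappa_i\mu'$.

The operation of Proposition \ref{propstep} with $k=1$ is the quadratic middle convolution of $\cF\otimes\sqrt x$. At each finite point, middle convolution multiplies the action of monodromy on the quotient by the invariants by $-1$ (\cite{Ka1}, \cite[\S1.8]{De}). So the operation preserves special points and their drops.

\emph{Numerical data.} Let $\mu:=\max\{1,\lfloor d_\ell/(3\ell+3)\rfloor\}$, so that
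\[
d_\ell/(6\ell+6)\le\mu\le d_\ell .
\]
For $0\le i<\ell$, let $0\le\varrho_i<2d_{i+1}$ be such that $2d_{i+1}$ divides $d_i+d_{i+2}+\varrho_i$. If $\kappa_{i+1}=2$, then $d_i$ and $d_{i+2}$ are even, and so is $\varrho_i$. We can therefore write
\[
\varrho_i=\kappa_{i+1}(u_i\mu+\mu_i),\qquad0\le\mu_i<\mu,\quad 0\le u_i<2d_{i+1}/\mu .
\]

\emph{The first variation.} Group the transpositions $(j,j+1)$, $1\le j\le d_\ell$, as follows. If $\mu>1$, form groups of sizes $\mu,\mu_0,\dots,\mu_{\ell-1}$ from those with $3\mid j$; there are enough of them. Leave all other transpositions on their own. The product of all the transpositions, in any order, is a full cycle. By the Riemann existence theorem, there is a polynomial $P$ of degree $d_\ell+1$ whose finite local monodromies are the products over these groups. We may assume that $0$ is not a critical value.

In the orthogonal case put $\VV_\ell=P_*\QQ/\QQ$, with $\cS$ a point. If $(j,j+1)$ belongs to one of the groups, conjugating $(j-1,j)$ by the product over that group gives $(j-1,j+1)$. So the monodromy is the full symmetric group, and $\VV_\ell$ is absolutely irreducible. Here $\codim\lh=\dim\mathfrak{so}_{d_\ell}$.

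In the symplectic case let $\VV_\ell$ be $H^1$ of the curves $y^2=P(w)-x-z$, where $z$ ranges over the set $\cS$ of regular values of $P$. The vanishing cycles $v_1,\dots,v_{d_\ell}$ form a basis and intersect as a chain. Identifying $\mathfrak{sp}$ with the symmetric square, the logarithms of the local monodromies are the sums $\sum v_j^2$ over the groups. If $j$ belongs to one of the groups, bracketing $v_{j-1}^2$ twice with its sum gives a nonzero multiple of $v_j^2$. The squares of a chain generate $\mathfrak{sp}$. So the monodromy is Zariski dense both in $x$ and in $z$, and $\codim\lh=0$.

In both cases $\VV_\ell$ is adapted, with trivial monodromy at $0$ and special points of drops $\mu,\mu_0,\dots,\mu_{\ell-1}$. Its finite drops add up to $d_\ell$. By \eqref{euler} the drop at $\infty$ must then be $d_\ell$, so the sum of all drops is $2d_\ell$.

\emph{The step.} Suppose that $\VV_{i+1}$ has rank $d=d_{i+1}$, drop $d_{i+2}$ at $0$, total drop $2d$, and special points of drops $\mu,\mu_0,\dots,\mu_i$. Write $u=u_i$. Pull back by a rational function of degree $u+1$ that fixes $0$, and whose critical values and value at $\infty$ avoid $\Sigma$ and the chosen special points. This is possible after shrinking $\cS$.

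The pullback has the same $\lh$. It is still irreducible: an intermediate cover unramified outside $\Sigma$ would be unramified over all of $\PP^1$, so the map is surjective on fundamental groups.

Twist by the square root of a polynomial with $u+1$ roots: $u$ of the $u+1$ preimages of the point of drop $\mu$, and one preimage of the point of drop $\mu_i$. Then apply Proposition \ref{propstep} with $k=1$, defining $m$ by
\[
(3u+m+4)\,d=d_i+d_{i+2}+\varrho_i .
\]
Then $u+1+m$ is odd, so \eqref{infty} holds. By \eqref{range} we have $d_i/d\ge15d/\mu$, so $m\ge9d/\mu-4\ge5$. The new rank is
\[
d+c=d+\bigl(2(u+1)d-d_{i+2}\bigr)+(u+1+m)d-\varrho_i=d_i .
\]
The new variation $\VV_i$ has drop $d_{i+1}$ at $0$ and total drop $2d_i$, and it retains special points of drops $\mu,\mu_0,\dots,\mu_{i-1}$. So the induction continues.

By Proposition \ref{propstep}, $\VV_0$ has the required Jordan type, and $\codim\lh(\VV_0)\le\codim\lh(\VV_\ell)$. If $\VV_\ell$ is symplectic, we are done by \eqref{chain}. Otherwise $\VV_0$ is geometric of weight $\ell$, so $\mathrm{im}\,N^\ell$ is of type $(0,0)$ throughout the boundary component. Then $\lm_{B(N)}$ kills $\mathrm{im}\,N^\ell$, whereas $\lz(N)$ acts on it through all of $\mathfrak{so}_{d_\ell}$. So $\lm_{B(N)}$ has codimension at least $\dim\mathfrak{so}_{d_\ell}$ in $\lz(N)$, and again $\lh=\lm_{B(N)}$.
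\end{proof}

\section{Examples}

\begin{example}
Start from the trivial variation and apply Proposition \ref{propstep} $n$ times with $k=1$, taking $m=5$ the first time and $m=6$ afterwards. By part (i) of that proposition, \eqref{infty} holds at each step without a change of coordinate. The resulting variation is a subquotient of $H^n$ of the double covers
\[
y^2=(x_n-s)\prod_{i=1}^{n-1}(x_i-x_{i+1})\prod_{i=1}^nx_if_i(x_i),\qquad y\neq0,
\]
where $\deg f_1=5$ and $\deg f_i=6$ for $i>1$. Its rank is $6$, $47$, $370$ for $n=1,2,3$.

For $n=3$, the monodromy at $s=0$ has blocks of sizes $1,2,3,4$, with multiplicities $282,36,4,1$. For very general $f_i$ and tangent vector, the Mumford-Tate group of the limit is all of $Z(N)^\circ$. Over $\CC$ its Levi factor is $Sp_{282}\times SO_{36}\times Sp_4$, and its unipotent radical has dimension $12618$.
\end{example}

We end with the obstruction announced in the Introduction. It shows that a limit with maximal unipotent radical has global consequences.

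\begin{prop}\label{propno}
Suppose that $\lm=\aut(V,Q)$ is simple. If a rank-one degeneration has $N\neq0$ and $M_N\le M_{\lim}$, then its global monodromy algebra is $\lm$. Moreover, the indices $p$ of its nonzero Hodge numbers are consecutive.
\end{prop}

\begin{proof}
Let $\lm'$ be the generic Mumford-Tate algebra of the variation. It is reductive. Generic Hodge tensors remain Hodge in the limit, so $\lm'$ contains $\lm_{\lim}$. Hence it contains $\lm_N=\ker(\ad N)\cap\mathrm{im}(\ad N)$, and in particular $N$.

Choose an $\lm'$-stable complement $\mathfrak c$ to $\lm'$ in $\lm$. If $\ad N$ were nonzero on $\mathfrak c$, then $\mathfrak c$ would meet $\lm_N$ nontrivially. So $N$ lies in $\{\theta\in\lm'\mid[\theta,\mathfrak c]=0\}$, which is an ideal of $\lm$. Therefore $\lm'=\lm$.

The global monodromy algebra is an ideal of $\lm'$ \cite[Thm.~1]{An} and contains $N$, so it equals $\lm$. In particular the local system is absolutely irreducible. If $0\ne F^p=F^{p-1}\ne V_\CC$ for some $p$, then $F^p$ would be flat by transversality, which is impossible.
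\end{proof}

\begin{example}\label{exno}
Take the direct sum of a degenerating variation of type $(3,2)+(2,3)$, obtained from the Legendre family by a Tate twist, and a constant Hodge structure of rank two and type $(5,0)+(0,5)$. This gives a nonempty $B(N)$, with $N\neq0$, in the period domain for $Sp_6$ with Hodge numbers $(1,0,1,1,0,1)$. By Proposition \ref{propno}, no degeneration with limit in $B(N)$ has $M_{\lim}\supseteq M_N$. So none has $M_{\lim}=M_{B(N)}$.
\end{example}

\end{document}
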